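\documentclass[pre,onecolumn,nofootinbib,aps]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\title{Nonperturbative Restoration of Time-Reversal Invariance in Supersymmetric Model A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a supersymmetric Model A dynamics that breaks time-reversal invariance (TRI) recovers it at large times, however strong the breaking is. The result holds for the lattice $\phi^4$ model in any dimension, with any local, bounded and strictly dissipative friction matrix, which may depend on the field and need not be symmetric. The evolution operator and its time reverse approach each other in operator norm, uniformly in the volume and through the critical point. Every scaling limit of such a model is therefore reversible. Within this class, this proves the restoration of TRI conjectured by Sahu, Delamotte, Ran\c con and Tissier, and excludes the nonperturbative TRI-breaking fixed point that they left open. We also show that, at first order in its coupling and to all orders in the $\phi^4$ interaction, their TRI-breaking operator is irrelevant with an exponent at least $z/2$. The mechanism is a positivity property of the one-fermion sector of scalar ferromagnets.
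\end{abstract}

\maketitle

\section{Introduction}

A system that violates detailed balance microscopically can look like an equilibrium system at large scales. The standard example is a nonconserved scalar order parameter near an Ising critical point, for which perturbations breaking time-reversal invariance (TRI) are irrelevant close to four dimensions \cite{GJH,BS,TAS}. For this and related models, the evidence for emergent equilibrium comes from power counting and the $\epsilon$-expansion \cite{GJH,BS,TAS,Sezik}, from truncations of the functional renormalization group (FRG) \cite{Sieberer}, and from simulations \cite{Akritidis}. These methods cannot exclude that a strong perturbation leads to another fixed point in $d=2$ or $d=3$.

Sahu, Delamotte, Ran\c con and Tissier \cite{SDRT} recently raised this question in a sharp form. They showed that the supersymmetry of Model A \cite{PS,CCD} allows operators that are odd under time reversal. From power counting, they conjectured that TRI is restored at large scales. They also pointed out the alternative: some supersymmetric theory could flow to a nonperturbative fixed point without TRI.

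Here we decide this question for lattice ferromagnets whose supersymmetric action is of first order in time derivatives, with a local, bounded and strictly dissipative friction. We make no expansion in the field, in spatial gradients or in $4-d$. The article establishes four points.

(i) These actions describe diffusions with a possibly nonsymmetric mobility matrix. They include well-posed $\mathbb Z_2$-symmetric models without TRI. At first order in its coupling, the operator of Ref.~\cite{SDRT} is equivalent to an antisymmetric friction.

(ii) At that order, the effect of this operator on normalized correlations at the time scale $t$ is $O(t^{-1/2})$, in every dimension.

(iii) At any finite coupling, the evolution operator $P_t$ and its time reverse $P_t^*$ satisfy
\begin{equation}
\|P_t-P_t^*\|\longrightarrow0\qquad(t\to\infty),
\end{equation}
uniformly in the volume and in the distance to the critical point.

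(iv) As a consequence, all scaling limits are reversible. This can fail if the field has two components, if the interaction is not ferromagnetic, or if the dynamics is only required to be local and to preserve the Gibbs measure.

Point (i) is mostly preparatory. Nonsymmetric mobilities are classical \cite{Graham,MCF}, and their supersymmetric structure was studied in Ref.~\cite{HHS}. Other relations between supersymmetry and irreversibility appear in Refs.~\cite{GaoLiu,Marguet,SW}.

Point (iii) is the main result. We know of no earlier proof that TRI emerges at the critical point of a short-range interacting model in $d=2$ or $3$. The proof uses no information on the critical point. It starts from the Witten Laplacian on vector fields \cite{Witten}, whose use for spin systems, together with a maximum principle, goes back to Helffer and Sj\"ostrand \cite{HS}. We show that the gradients of any two slow observables are locally proportional, so that no antisymmetric form can pair them. This is reminiscent of Kusuoka's rank-one theorem for diffusions on fractals \cite{Kusuoka}, although the reason here is different.

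\section{Model and supersymmetry}

We consider real fields $\phi_x$ on the sites of a finite graph $\Lambda$, typically a box or a torus in $\mathbb Z^d$, with graph distance $|x-y|$. The Hamiltonian is
\begin{equation}
H(\phi)=\sum_xV_x(\phi_x)+\frac12\sum_{\text{edges }\{x,y\}}J_{xy}(\phi_x-\phi_y)^2 ,
\end{equation}
where $J_{xy}>0$ on edges and $J_{xy}=0$ otherwise. The main example is $V_x(\phi)=r\phi^2/2+u\phi^4/4!$.

We write $\E$ for the average in the Gibbs measure $\mu\propto e^{-H}$. The scalar product of $L^2(\mu)$ is $\langle f,g\rangle=\E[\bar fg]$, with norm $\|\cdot\|$. Throughout, $\partial_x=\partial/\partial\phi_x$ and $\nabla$ is the gradient in \emph{field} space. A vector field is a family $X=(X_x(\phi))_{x\in\Lambda}$, and its scalar products and squared norms include a sum over $x$. The adjoint of $\nabla$ is $\nabla^*X=\sum_x\partial_x^*X_x$, with $\partial_x^*=-\partial_x+\partial_xH$. Finally, $\cH^1$ is the Sobolev space with norm $\|g\|_1^2=\|g\|^2+\|\nabla g\|^2$. Smooth compactly supported functions are dense in it.

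\subsection{Supersymmetric formulation}
\label{sec:susy}

We use the conventions of Ref.~\cite{SDRT}: $\Phi=\phi+\eta\bar\theta+\theta\bar\eta+\theta\bar\theta\tilde\phi$, $D=\partial_\theta-\bar\theta\partial_t$, $\bar D=\partial_{\bar\theta}$ and $\{D,\bar D\}=-\partial_t$. A term of first order in $\partial_t$ and of zero ghost number contains one $D$ and one $\bar D$. After integration by parts, the general supersymmetric action at this order is
\begin{equation}
\mathcal S=\int dt\,d\bar\theta\,d\theta\,\Big[\sum_{x,y}K_{xy}(\Phi)\,\bar D\Phi_x\,D\Phi_y+H(\Phi)\Big].
\label{action}
\end{equation}
Time reversal is the conjugation $D^*=\bar D$, $\bar D^*=-D$ of Ref.~\cite{SDRT}. It changes $K$ into $K^T$, so the antisymmetric part of $K$ is supersymmetric and odd under time reversal.

The bosonic part of Eq.~\eqref{action} is $\int dt\,\tilde\phi\cdot[K(\dot\phi-\tilde\phi)+\nabla H]$. With a source $h$ for $\tilde\phi$, it corresponds to the Langevin equation
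\begin{equation}
K(\phi)\dot\phi=-\nabla H+h+\zeta ,
\label{langevin}
\end{equation}
where $\zeta$ is a white noise of covariance $K+K^T$. We call $K$ the friction and $M=(K^T)^{-1}$ the mobility.

The odd operator of Ref.~\cite{SDRT} is
\begin{equation}
\mathcal O=\int\sum_xF(\Phi_x)\big[(D\bar D\Phi_x)^2-(\bar DD\Phi_x)^2\big]
=-\int\sum_xF(\Phi_x)\,\dot\Phi_x\,[D,\bar D]\Phi_x ,
\end{equation}
with $F(\phi)=\phi^2$. Let $\mathcal S_0$ be the Model A action, $K=1$. Then $\delta\mathcal S_0/\delta\Phi_x=[D,\bar D]\Phi_x+\partial_xH$. The substitution $\Phi_x\to\Phi_x+aF(\Phi_x)\dot\Phi_x$, which shifts the field by a time derivative, thus turns $\mathcal S_0+a\mathcal O$ into $\mathcal S_0+a\int\sum_y\mathcal A_y\dot\Phi_y+O(a^2)$, where $\mathcal A_y=F(\Phi_y)\partial_yH$. Writing $\partial_t=-\{D,\bar D\}$ and integrating by parts gives
\begin{equation}
\int\sum_y\mathcal A_y\dot\Phi_y=\int\sum_{x,y}(\partial_x\mathcal A_y-\partial_y\mathcal A_x)\,\bar D\Phi_xD\Phi_y .
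\end{equation}
At first order in $a$, the model of Ref.~\cite{SDRT} is therefore of the form \eqref{action}, with
\begin{equation}
K=1+aA,\qquad A_{xy}=J_{xy}\big[F(\phi_x)-F(\phi_y)\big].
\label{example}
\end{equation}

\subsection{Operator formulation}

The noise in Eq.~\eqref{langevin} is multiplicative, so the drift is defined only up to an $h$-independent ordering term. We fix this term by requiring that the statics decouple from the dynamics, as expected from supersymmetry \cite{CCD,SDRT}: the measure $e^{-H+h\cdot\phi}$ must be stationary for every constant $h$.

Let $-\cL$ be the generator at $h=0$. In the field $h$ it becomes $-\cL+h\cdot M\nabla$. For compactly supported $g$, stationarity reads
\begin{equation}
\E[e^{h\cdot\phi}\cL g]=\E[e^{h\cdot\phi}\,h\cdot M\nabla g]=\E[e^{h\cdot\phi}\,\nabla^*M\nabla g].
\end{equation}
By uniqueness of the Laplace transform, this holds for all $h$ if and only if
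\begin{equation}
\cL=\nabla^*M\nabla .
\label{generator}
\end{equation}
The corresponding It\^o equation is
\begin{equation}
\dot\phi_y=\sum_x\big(\partial_xM_{xy}-M_{xy}\partial_xH\big)+\zeta'_y ,
\label{ito}
\end{equation}
with a white noise of covariance $M+M^T$.

From now on Eq.~\eqref{generator} defines the model, and no path integral is used. More precisely, $\cL$ is the operator of the sectorial Dirichlet form $\langle\nabla g,M\nabla v\rangle$ on $\cH^1$ \cite{Kato,MR}. Model A is $\cL_0=\nabla^*\nabla$. We set
\begin{equation}
P_t=e^{-t\cL},\qquad T_\lambda=\lambda(\lambda+\cL)^{-1}=\lambda\int_0^\infty e^{-\lambda t}P_t\,dt .
\end{equation}
Both are contractions of $L^2(\mu)$. The matrix elements of $P_t$ are the stationary two-time correlations, and those of $T_\lambda$ are their averages over times of order $1/\lambda$. The time-reversed process has evolution operator $P_t^*$ and mobility $M^T$, and TRI means $P_t=P_t^*$.

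For instance, take Eq.~\eqref{example} with $F=\tanh^2$. This model has the $\mathbb Z_2$ symmetry and all the lattice symmetries of $H$. In a uniform configuration $\phi_x=\varphi$ we have $A=0$, and the drifts \eqref{ito} of the process and of its reverse differ by $2aF'(\varphi)\sum_xJ_{xy}$. Hence TRI is broken for every $a\ne0$.

\subsection{Assumptions}

All our estimates depend on a single number $\kappa\ge2$, which can be arbitrarily large.

\emph{(A) Statics.} Each site has at most $\kappa$ neighbors, and $\kappa^{-1}\le J_{xy}\le\kappa$ on edges. The $V_x$ are smooth, $e^{-H}$ is integrable, and
\begin{equation}
V_x''\ge-\kappa,\qquad \E\big[|V_x''|\,|g|^2\big]\le\kappa\|g\|_1^2\quad\text{for all }g\in\cH^1 .
\label{hypV}
\end{equation}

\emph{(B) Dynamics.} One of the two matrices $G=M$ or $G=K^T$ is real and smooth, and has the following properties. The entry $G_{xy}$ vanishes for $|x-y|>\kappa$ and depends only on the $\phi_z$ with $|x-z|\le\kappa$. For all $\phi$ and all $w\in\mathbb R^\Lambda$,
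\begin{equation}
|\partial_zG_{xy}|\le\kappa,\qquad |Gw|\le\kappa|w|,\qquad w\cdot Gw\ge\kappa^{-1}|w|^2 .
\end{equation}

Appendix~\ref{app:phi4} shows that the $\phi^4$ model satisfies (A) with $\kappa$ independent of the volume, as long as $|r|$, $u$ and $1/u$ stay bounded. This includes the critical point and the phases on both sides. The model \eqref{example} with $F=\tanh^2$ satisfies (B) for every $a$. Appendix~\ref{app:phi4} also shows that massive auxiliary fields can be added, which gives dynamics with memory for $\phi$.

Below, $C$ denotes constants that depend only on $\kappa$.

\section{The one-fermion sector}

States with one fermion are vector fields. We collect here the facts about this sector that we need. Let $X'$ be the Jacobian matrix, $X'_{xz}=\partial_zX_x$, and let $H''$ be the Hessian of $H$. The commutation relation $[\partial_x,\partial_z^*]=H''_{xz}$ gives the Bochner identity
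\begin{equation}
\langle\nabla^*Y,\nabla^*X\rangle=\E\big[\tr(\bar Y'X')+\bar Y\cdot H''X\big].
\label{bochner}
\end{equation}
The supersymmetric Hamiltonian of Model A in this sector is the Witten Laplacian $\Delta=\cL_0+H''$ \cite{Witten,HS}. It is the self-adjoint operator of the form
\begin{equation}
\cQ(Y,X)=\E\Big[\sum_x\nabla\bar Y_x\cdot\nabla X_x+\bar Y\cdot H''X\Big].
\end{equation}
We write $\cQ(X)=\cQ(X,X)$ and use $|\cdot|$ for the Hilbert--Schmidt norm of a matrix. Equations~\eqref{bochner} and \eqref{hypV} give, respectively,
\begin{gather}
\cQ(X)=\|\nabla^*X\|^2+\tfrac12\E|X'-X'^T|^2\ge0,
\label{positive}\\
C^{-1}\|X\|_1^2\le\cQ(X)+\|X\|^2\le C\|X\|_1^2 .
\label{equiv}
\end{gather}
By density, these relations hold for all vector fields with components in $\cH^1$. In particular $\|\nabla^*X\|\le C\|X\|_1$. Smooth compactly supported functions are a core for $\cL_0$ \cite{BGL}, so for $v\in\Dom\cL_0$ we have $\nabla v\in\cH^1$ and
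\begin{equation}
\cQ(\nabla v)=\|\cL_0v\|^2 .
\label{gradient}
\end{equation}
Gradients of slow observables are thus low-energy states of $\Delta$.

Ferromagnetism enters through the sign $H''_{xy}=-J_{xy}\le0$ for $x\ne y$. Let $Y$ be real, and let $Y^\pm_x=\max(\pm Y_x,0)$. Then
\begin{equation}
\cQ(Y^+,Y^-)=-\sum_{x,y}J_{xy}\E[Y_x^+Y_y^-]\le0,
\qquad\text{hence}\qquad 0\le\cQ(Y^\pm)\le\cQ(Y).
\label{parts}
\end{equation}
It follows that $(1+\Delta)^{-1}$ preserves positivity, which is the Beurling--Deny criterion \cite{RS}. Indeed, if $(1+\Delta)b\ge0$, then
$0\le\cQ(b^-,b)+\langle b^-,b\rangle\le-\|b^-\|^2$, so that $b^-=0$.

\section{Irrelevance of the odd operators}
\label{sec:linear}

We begin with the first order in $a$, where the mechanism is simplest. Let $K=1+aA$, where $A$ is real, antisymmetric and supported on edges, and assume
\begin{equation}
\E\big[A_{xy}^2|g|^2\big]\le C\|g\|_1^2 .
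\label{hypA}
\end{equation}
This holds for bounded $A$. In the $\phi^4$ model it also holds for Eq.~\eqref{example} with $F=\phi^2$, by Eq.~\eqref{quartic} of Appendix~\ref{app:phi4}.

Let $\omega$ be a complex vector field, and let $|\omega|$ be the field with components $|\omega_x|$. Since $\big|\nabla|\omega_x|\big|\le|\nabla\omega_x|$ and $\cQ(|\omega|)\ge0$,
\begin{equation}
\sum_{x,y}J_{xy}\E\big[|\omega_x||\omega_y|-\re\bar\omega_x\omega_y\big]\le\cQ(\omega)-\cQ(|\omega|)\le\cQ(\omega).
\label{diamag}
\end{equation}
Neighboring components of a low-energy state therefore have nearly the same phase. An antisymmetric matrix sees only their phase difference:
\begin{equation}
\langle\omega,A\omega\rangle=i\sum_{x,y}\E[A_{xy}\im\bar\omega_x\omega_y],\qquad
(\im\bar\omega_x\omega_y)^2\le2|\omega_x||\omega_y|\big(|\omega_x||\omega_y|-\re\bar\omega_x\omega_y\big).
\end{equation}
The Cauchy--Schwarz inequality, with Eqs.~\eqref{hypA} and \eqref{diamag}, gives
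\begin{equation}
|\langle\omega,A\omega\rangle|\le C\|\omega\|_1\,\cQ(\omega)^{1/2}.
\end{equation}

Since $M=1+aA+O(a^2)$, the coefficient $T^{(1)}_\lambda$ of $a$ in the expansion of $T_\lambda$ is anti-Hermitian and satisfies
\begin{equation}
\langle f,T^{(1)}_\lambda f\rangle=-\langle\omega,A\omega\rangle,\qquad\omega=\sqrt\lambda\,\nabla(\lambda+\cL_0)^{-1}f .
\end{equation}
For $\|f\|=1$ we have $\|\omega\|\le1$, and $\cQ(\omega)\le\lambda$ by Eq.~\eqref{gradient}. Using Eq.~\eqref{equiv}, we conclude that
\begin{equation}
\|T^{(1)}_\lambda\|\le C\sqrt\lambda\qquad(0<\lambda\le1).
\label{linear}
\end{equation}
At a critical point with dynamical exponent $z$, a length $\ell$ corresponds to $\lambda\sim\ell^{-z}$. The correction to scaling induced by $A$ thus decays at least as $\ell^{-z/2}$.

The power in Eq.~\eqref{linear} is optimal under our assumptions. Take a Gaussian ring with $J=1$ and $A_{x,x\pm1}=\pm1$. The mode of momentum $k$ has rate $e_k=r+2-2\cos k$, and gives $T^{(1)}_\lambda$ an eigenvalue of modulus $2\lambda e_k|\sin k|/(\lambda+e_k)^2$. This is close to $\sqrt\lambda/2$ when $r\ll k^2\simeq\lambda\ll1$.

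\section{Restoration of time-reversal invariance}
\label{sec:main}

Linear stability does not exclude a second fixed point at finite $a$. Our aim in this section is the following nonperturbative statement.

\begin{theorem}
For every $\kappa$ there is a nonincreasing function $\delta_\kappa(t)$, tending to $0$ as $t\to\infty$, such that every system obeying (A) and (B) satisfies
\begin{equation}
\|P_t-P_t^*\|+\|T_{1/t}-T_{1/t}^*\|\le\delta_\kappa(t),
\label{main}
\end{equation}
in the operator norm of $L^2(\mu)$.
\end{theorem}

We prove here the statement on $T_\lambda$ when $M$ is local and lies in a fixed neighborhood of the identity:
\begin{equation}
M=1+B,\qquad|B_{xy}|\le s_0,\qquad|\partial_zB_{xy}|\le s_0 .
\label{weak}
\end{equation}
The number $s_0>0$ depends only on $\kappa$. It is chosen in Appendix~\ref{app:current}, and is such that the matrix $B$ has operator norm at most $1/5$. Appendix~\ref{app:all} removes the restriction \eqref{weak} by analytic continuation and passes from $T_\lambda$ to $P_t$.

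Fix a complex $f$ with $\|f\|=1$, fix $0<\lambda\le1$, and define
\begin{equation}
v=\sqrt\lambda\,(\lambda+\cL)^{-1}f,\qquad\xi=\nabla v,\qquad X=M\xi .
\end{equation}
Then $\lambda\|v\|^2+\langle\xi,M\xi\rangle=\langle T_\lambda f,f\rangle$ and $\nabla^*X=\cL v=\sqrt\lambda\,(f-T_\lambda f)$. The real part of the first identity gives $\|\xi\|\le C$. With the regularity estimate \eqref{regularity} of Appendix~\ref{app:current}, we obtain
\begin{equation}
\im\langle T_\lambda f,f\rangle=\im\langle\xi,M\xi\rangle,\qquad\|\nabla^*X\|\le2\sqrt\lambda,\qquad\|\xi\|_1+\|X\|_1\le C .
\label{basic}
\end{equation}

We must show that $\langle\xi,M\xi\rangle$ is almost real. The argument of Sec.~\ref{sec:linear} does not apply, because $\xi$ is dressed by fast modes and $\cQ(\xi)$ need not be small. We show that this dressing does not change the phase, so that $\xi$ is nearly a real vector field times a slowly varying phase.

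\subsection{The phase of a low-energy state}

Let $0<\alpha<1$. We call a family $q=(q_x(\phi))$ of functions in $\cH^1$ an \emph{$\alpha$-slow multiplier} if $|q_x|\le C$ and
\begin{equation}
\|g\nabla q_x\|+\|g\,(q_x-q_y)\|\le C\alpha\|g\|_1
\label{slow}
\end{equation}
for all $g\in\cH^1$ and all $x,y$ with $|x-y|\le1$. It acts on vector fields as a diagonal matrix, $(qY)_x=q_xY_x$. Conjugates, real and imaginary parts, averages, and products of two slow multipliers are slow. Summing along a path extends Eq.~\eqref{slow} to $|x-y|\le\kappa$, so that
\begin{equation}
\|qY\|_1\le C\|Y\|_1,\qquad\|[M,q]Y\|\le C\alpha\|Y\|_1 .
\label{commutator}
\end{equation}

\begin{lemma}
\label{lem:phase}
Let $0<\varepsilon,\alpha<1$. If $\|\omega\|\le C$ and $\cQ(\omega)\le C\varepsilon$, there is an $\alpha$-slow multiplier $p$ such that
\begin{equation}
\|\omega-p\,\bar\omega\|\le C\varepsilon^{\alpha/4}.
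\end{equation}
\end{lemma}

\begin{proof}
We first construct a slow approximation of the sign of a real field $Y$ with $\|Y\|\le C$ and $\cQ(Y)\le C\varepsilon$. Set
\begin{equation}
\rho^\pm=(1+\Delta)^{-1}Y^\pm+c_0,\qquad c_0=(\varepsilon/|\Lambda|)^{1/2},
\end{equation}
where $c_0$ is added to each component. Positivity gives $\rho^\pm_x\ge c_0$. The spectral theorem gives $\|(1+\Delta)^{-1}Y^\pm-Y^\pm\|^2\le\cQ(Y^\pm)$, so by Eq.~\eqref{parts},
\begin{equation}
\|\rho^\pm-Y^\pm\|\le C\sqrt\varepsilon .
\label{close}
\end{equation}

Next we bound the logarithmic variations of $\rho=\rho^\pm$, using Moser's test function \cite{Moser}. The field $b=\rho-c_0$ is nonnegative, and $\cQ(Z,b)+\langle Z,b\rangle\ge0$ for every $Z\ge0$ in $\cH^1$. Let the only nonzero component of $Z$ be $Z_x=g^2/\rho_x$, with $g$ real, smooth and compactly supported. This gives
\begin{equation}
\E\Big[g^2|\nabla\log\rho_x|^2+g^2\sum_yJ_{xy}\frac{b_y}{\rho_x}\Big]
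\le\E\Big[2g\nabla g\cdot\nabla\log\rho_x+(1+H''_{xx})\,g^2\frac{b_x}{\rho_x}\Big].
\end{equation}
The first term on the right is at most $\frac12g^2|\nabla\log\rho_x|^2+2|\nabla g|^2$. Since $0\le b_x/\rho_x\le1$, the average of the second is at most $C\|g\|_1^2$ by Eq.~\eqref{hypV}. Moreover $\rho_y/\rho_x\le1+b_y/\rho_x$, and $(\log s)^2\le s+1/s$ for $s>0$. Using $J_{xy}\ge1/\kappa$ and the same inequality with $x$ and $y$ exchanged, we find for $|x-y|\le1$
\begin{equation}
\|g\nabla\log\rho_x\|+\|g\log(\rho_x/\rho_y)\|\le C\|g\|_1 .
\label{harnack}
\end{equation}
This extends to all $g\in\cH^1$ by Fatou's lemma. Since $\tanh$ is $1$-Lipschitz, the multiplier
\begin{equation}
\sigma_x=\tanh\Big(\frac\alpha2\log\frac{\rho_x^+}{\rho_x^-}\Big)
=\frac{(\rho^+_x)^\alpha-(\rho^-_x)^\alpha}{(\rho^+_x)^\alpha+(\rho^-_x)^\alpha}
\end{equation}
is $\alpha$-slow, uniformly in $\varepsilon$.

To compare $\sigma$ with the sign of $Y$, put $m_x=|\rho_x^+-Y_x^+|+|\rho_x^--Y_x^-|$. Where $Y_x>0$, we have $1-\sigma_x\le2(2m_x/Y_x)^\alpha$. This is trivial if $2m_x\ge Y_x$, and otherwise it follows from $\rho_x^+\ge Y_x/2$ and $\rho_x^-\le m_x$. The case $Y_x<0$ is symmetric. Thus $0\le|Y_x|-\sigma_xY_x\le4|Y_x|^{1-\alpha}m_x^\alpha$. H\"older's inequality in $(x,\phi)$ and Eq.~\eqref{close} then give
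\begin{equation}
\big\||Y|-\sigma Y\big\|\le4\|Y\|^{1-\alpha}\|m\|^\alpha\le C\varepsilon^{\alpha/2}.
\label{sign}
\end{equation}

We now apply this construction to $Y^\vartheta=\re(e^{-i\vartheta}\omega)$. The resulting $\sigma^\vartheta$ depends continuously on $\vartheta$, and we define
\begin{equation}
\hat\sigma=\frac14\int_0^{2\pi}e^{i\vartheta}\sigma^\vartheta\,d\vartheta .
\end{equation}
This multiplier is $\alpha$-slow. From $\int_0^{2\pi}|\cos\vartheta|\,d\vartheta=4$ we get $|\hat\sigma_x|\le1$ and
\begin{equation}
|\omega|-\re(\hat\sigma\bar\omega)=\frac14\int_0^{2\pi}\big(|Y^\vartheta|-\sigma^\vartheta Y^\vartheta\big)\,d\vartheta ,
\end{equation}
whose norm is at most $C\varepsilon^{\alpha/2}$ by Eq.~\eqref{sign}. Component by component,
\begin{equation}
\big|\omega-\hat\sigma|\omega|\big|^2=\big||\omega|-\hat\sigma\bar\omega\big|^2\le2|\omega|\big(|\omega|-\re(\hat\sigma\bar\omega)\big).
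\end{equation}
Both differences therefore have norm at most $C\varepsilon^{\alpha/4}$. Since
$\omega-\hat\sigma^2\bar\omega=(\omega-\hat\sigma|\omega|)+\hat\sigma(|\omega|-\hat\sigma\bar\omega)$, the lemma holds with $p=\hat\sigma^2$.
\end{proof}

\subsection{The phase of the dressed state}

By Eq.~\eqref{basic}, the current $X$ is almost conserved. The second ingredient, proved in Appendix~\ref{app:current}, is that it remains so after multiplication by a slow multiplier.

\begin{lemma}
\label{lem:current}
Under Eq.~\eqref{weak}, every $\alpha$-slow multiplier $q$ satisfies
\begin{equation}
\|\nabla^*(qX)\|^2+\|\nabla^*(q\bar X)\|^2\le C(\alpha+\sqrt\lambda).
\end{equation}
\end{lemma}

We extract the low-energy part of $\xi$ with the resolvent of Model A:
\begin{equation}
v_\varepsilon=\varepsilon(\varepsilon+\cL_0)^{-1}v,\qquad\omega_\varepsilon=\nabla v_\varepsilon .
\end{equation}
Let $\nu(dE)$ be $E$ times the spectral measure of $\cL_0$ in the state $v$. Its total mass is $\|\xi\|^2\le C$. The spectral theorem and Eq.~\eqref{gradient} give $\|\omega_\varepsilon\|\le C$ and
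\begin{gather}
\cQ(\omega_\varepsilon)=\int\frac{\varepsilon^2E\,\nu(dE)}{(\varepsilon+E)^2}\le C\varepsilon,\qquad
\|v-v_\varepsilon\|^2=\int\frac{E\,\nu(dE)}{(\varepsilon+E)^2}\le\frac C\varepsilon,
\label{spectral}\\
\|\omega_{\varepsilon'}-\omega_\varepsilon\|^2=\int\Big(\frac{\varepsilon'}{\varepsilon'+E}-\frac{\varepsilon}{\varepsilon+E}\Big)^2\nu(dE).
\label{middle}
\end{gather}

Fix $\varepsilon,\varepsilon',\alpha\in(0,1)$. Let $p$ be the multiplier that Lemma~\ref{lem:phase} associates with $\omega_\varepsilon$, and define the real-linear map
\begin{equation}
\cI Y=Y-p\bar Y .
\end{equation}
It is bounded, it is symmetric for the scalar product $\re\langle\cdot,\cdot\rangle$, and $\cI^2X=(1+|p|^2)X-2p\bar X$. Since $M$ is real, Eq.~\eqref{commutator} gives $\|M\cI\xi-\cI X\|\le C\alpha$. Hence
\begin{equation}
\tfrac45\|\cI\xi\|^2\le\re\langle\cI\xi,M\cI\xi\rangle\le\re\langle\cI\xi,\cI X\rangle+C\alpha .
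\end{equation}
In the last scalar product we split $\xi$ into its slow, intermediate and fast parts,
\begin{equation}
\xi=\omega_\varepsilon+(\omega_{\varepsilon'}-\omega_\varepsilon)+\nabla(v-v_{\varepsilon'}).
\end{equation}
The slow part contributes at most $C\varepsilon^{\alpha/4}$, by Lemma~\ref{lem:phase}. The intermediate part contributes at most $C\|\omega_{\varepsilon'}-\omega_\varepsilon\|$. The fast part contributes $\re\langle v-v_{\varepsilon'},\nabla^*\cI^2X\rangle$, which is controlled by Eq.~\eqref{spectral} and Lemma~\ref{lem:current}. Altogether,
\begin{equation}
\|\cI\xi\|^2\le C\bigg[\alpha+\varepsilon^{\alpha/4}+\|\omega_{\varepsilon'}-\omega_\varepsilon\|+\Big(\frac{\alpha+\sqrt\lambda}{\varepsilon'}\Big)^{1/2}\bigg].
\label{key}
\end{equation}

The quantity $\|\cI\xi\|=\|\xi-p\bar\xi\|=\|\bar\xi-\bar p\xi\|$ controls the violation of TRI. Indeed, up to errors bounded by $C(\|\cI\xi\|+\alpha)$,
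\begin{equation}
\langle\xi,M\xi\rangle\simeq\langle p\bar\xi,M\xi\rangle=\langle\bar\xi,\bar pM\xi\rangle\simeq\langle\bar\xi,M\bar p\xi\rangle\simeq\langle\bar\xi,M\bar\xi\rangle=\overline{\langle\xi,M\xi\rangle}.
\end{equation}
By Eq.~\eqref{basic}, $|\im\langle T_\lambda f,f\rangle|^2$ is therefore also bounded by the right-hand side of Eq.~\eqref{key}, with a larger $C$.

\subsection{The large-time limit}

Suppose that the statement on $T_\lambda$ fails under Eq.~\eqref{weak}. Since $\|T_\lambda-T_\lambda^*\|=2\sup_{\|f\|=1}|\im\langle T_\lambda f,f\rangle|$, there is a sequence of systems with the same $\kappa$, of unit vectors $f_n$ and of rates $\lambda_n\to0$, such that $|\im\langle T_{\lambda_n}f_n,f_n\rangle|\ge c>0$.

The measures $\nu_n$ have bounded mass. Along a subsequence they converge to a finite measure $\nu_\infty$ on $[0,\infty)$, when tested against continuous functions vanishing at infinity. The integrand in Eq.~\eqref{middle} is such a function. Letting $n\to\infty$ gives
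\begin{equation}
c^2\le C\bigg[\alpha+\varepsilon^{\alpha/4}+\bigg(\int\Big(\frac{\varepsilon'}{\varepsilon'+E}-\frac{\varepsilon}{\varepsilon+E}\Big)^2\nu_\infty(dE)\bigg)^{1/2}+\Big(\frac\alpha{\varepsilon'}\Big)^{1/2}\bigg].
\end{equation}
We now let $\varepsilon\to0$, then $\alpha\to0$, and finally $\varepsilon'\to0$. The integrand is bounded by $1$, vanishes at $E=0$, and tends to zero for every $E>0$. By dominated convergence the right-hand side tends to zero, which is a contradiction. Together with Appendices~\ref{app:current} and \ref{app:all}, this proves the theorem.

\section{Scaling limits}

When the relaxation time is bounded, Eq.~\eqref{main} holds simply because all correlations decay. This is not so near criticality. Let $S$ be the centered total spin, with $\|S\|^2=\chi|\Lambda|$ and $\|\nabla S\|^2=|\Lambda|$. The energy identity gives $\int_0^\infty\|\nabla P_sS\|^2ds\le C\|S\|^2$, and therefore
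\begin{equation}
1-\frac{\langle S,P_tS\rangle}{\|S\|^2}=\frac1{\|S\|^2}\int_0^t\langle\nabla S,M\nabla P_sS\rangle\,ds\le C\sqrt{t/\chi}.
\end{equation}
Correlations thus persist up to times that diverge with the susceptibility $\chi$. In contrast, TRI sets in, to any given accuracy, after a time that does not depend on $\chi$.

The theorem extends to any number of times. Let $O_0,\dots,O_n$ be bounded observables, and let $t_{i}-t_{i-1}\ge t$ for all $i$. Their stationary correlation is $\langle1,O_0P_{t_1-t_0}O_1\cdots P_{t_n-t_{n-1}}O_n\rangle$. Replacing the factors $P$ by $P^*$ one at a time gives
\begin{equation}
\Big|\E\prod_iO_i(\phi(t_i))-\E\prod_iO_i(\phi(-t_i))\Big|\le n\,\delta_\kappa(t)\prod_i\sup|O_i| .
\label{multi}
\end{equation}

Consider now any sequence of systems with fixed $\kappa$, any measurable coarse-graining maps $\mathcal B_\ell$ (for instance block spins with any normalization), and any time scales $\tau_\ell\to\infty$. Apply Eq.~\eqref{multi} to bounded continuous functions of $\mathcal B_\ell(\phi)$. It follows that \emph{every limit of the finite-dimensional distributions of the stationary processes $\mathcal B_\ell(\phi(\tau_\ell t))$ is invariant under $t\to-t$}. In this sense, none of these models flows to a fixed point that breaks TRI.

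Slow modes also cease to oscillate. If $\cL f=Ef$ with $E\ne0$ and $\|f\|=1$, then $\langle f,T_{|E|}f\rangle=(1+e^{i\arg E})^{-1}$, and Eq.~\eqref{main} gives
\begin{equation}
\big|\tan(\tfrac12\arg E)\big|\le\delta_\kappa(1/|E|).
\label{eigen}
\end{equation}

The conjecture of Ref.~\cite{SDRT} also concerns the exponents, and for our class this part is standard. The stationary measure is $\mu$ for every $M$. The operator $(\lambda+\cL_0)^{-1/2}(\lambda+\cL)(\lambda+\cL_0)^{-1/2}$ has norm at most $C$ and Hermitian part at least $1/C$, which is the usual sector condition \cite{KLO}. The same then holds for its inverse. The integrated autocorrelation time of any observable is thus within a constant factor of its Model A value, and the exponent $z$ defined from these times is unchanged.

Equality of the exponents does not imply TRI, as the first two of the following Gaussian examples show. In all three, the rates $E$ are those of the observables linear in $\phi$, and Eq.~\eqref{eigen} fails for large rings as $r\to0$.

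First, take two uncoupled copies of the ring and let $M=\left(\begin{smallmatrix}1&a\\-a&1\end{smallmatrix}\right)$ mix them on each site, as in Ref.~\cite{DBZ}. Then $E=e_k(1\pm ia)$, and $\arg E$ does not depend on the scale. The theorem does not apply because no path of ferromagnetic edges joins the two components.

Second, take one component with competing interactions, $e_k=r+(\cos k-\cos k_0)^2$ with $0<k_0<\pi$, and a mobility of symbol $1+2ia\sin k$. The slow modes have $k\simeq\pm k_0$, and again $\arg E$ stays finite.

Third, add the drift $a(\phi_{x+1}-\phi_{x-1})$ to Model A on the ferromagnetic ring. This drift is local and preserves $\mu$, but $E=e_k\pm2ia\sin k$. Writing it in the form \eqref{generator} requires a mobility that is unbounded as $r,k\to0$.

\section{Conclusion}

We have proved that supersymmetric Model A dynamics with a local, bounded and strictly dissipative friction becomes reversible at large times, in every dimension and at any coupling. Supersymmetry expresses the violation of TRI as an antisymmetric form on one-fermion states. In a scalar ferromagnet, the slow states of this sector have a locally constant phase, and the form vanishes on them. For these initial conditions, a TRI-breaking fixed point reached in a truncated FRG flow would be an artifact of the truncation, unless the breaking drops out of all correlations of $\phi$ at separated times. The result is compatible with a nonzero entropy production \cite{CC}, which probes arbitrarily short times.

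Several questions remain open. The function $\delta_\kappa$ comes from a compactness argument, and we have a power law only at first order in the coupling. We have not proved that a critical scaling limit exists, nor that it has the same scaling functions as Model A. Finally, actions of higher order in $\partial_t$ are covered only when they arise from auxiliary fields as in Appendix~\ref{app:phi4}. In particular, the specific Langevin equation of Ref.~\cite{SDRT} has a noise amplitude that depends on $\dot\phi$ and is not an It\^o diffusion. Our results apply to it at first order in $a$, through Eq.~\eqref{example}.

\appendix

\section{A local bound for the $\phi^4$ model}
\label{app:phi4}

Let $V_x=r\phi_x^2/2+u\phi_x^4/4!$. In this appendix, $C$ depends on upper bounds for $|r|$, $u$, $1/u$, the $J_{xy}$ and the maximal degree $n_0\ge1$. We show that
\begin{equation}
\E\big[\phi_x^4|g|^2\big]\le C\|g\|_1^2 ,
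\label{quartic}
\end{equation}
which implies Eq.~\eqref{hypV} for a suitable $\kappa$.

Fix $x$, and set $w_z=(2n_0)^{-|x-z|}$ and $Y_z=w_z\phi_z$. Then $\sum_zw_z\le2$, and $w_z\le2n_0w_y$ for neighbors $y,z$. For real, smooth and compactly supported $g$,
\begin{equation}
\E[g^2\nabla^*Y]=2\E[g\,Y\cdot\nabla g]\le\E[g^2\,Y\cdot Y]+\|\nabla g\|^2 .
\end{equation}
On the other hand, using $2|\phi_y\phi_z|\le\phi_y^2+\phi_z^2$,
\begin{equation}
\nabla^*Y-Y\cdot Y=\sum_zw_z\big(\phi_z\partial_zH-1-w_z\phi_z^2\big)
\ge\sum_zw_z\Big(\frac u6\phi_z^4-C\phi_z^2-C\Big)\ge\frac u{12}\phi_x^4-C .
\end{equation}
These two inequalities and density give Eq.~\eqref{quartic}.

To include memory, attach to each site $x$ a new site carrying a field $\psi_x$, and add $\frac12\sum_x(\psi_x-\phi_x)^2$ to $H$. The new sites have $V=0$. In the Gibbs measure, the variables $\psi_x-\phi_x$ are Gaussian and independent of $\phi$, whose law is unchanged. Applying Eq.~\eqref{quartic} at fixed $\psi-\phi$ shows that the enlarged system satisfies (A). The same holds with any fixed number of such fields per site. Any friction obeying (B) can then couple them to $\phi$, whose own dynamics is in general no longer Markovian.

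\section{Slow multipliers and almost conserved currents}
\label{app:current}

Here we assume Eq.~\eqref{weak}. We first prove the regularity estimate used in Eq.~\eqref{basic}. For $v\in\Dom\cL_0$, Eqs.~\eqref{positive}--\eqref{gradient} give
\begin{equation}
\|\nabla^*B\nabla v\|\le C\|B\nabla v\|_1\le Cs_0\|\nabla v\|_1\le Cs_0\big(\|\cL_0v\|+\|\nabla v\|\big).
\end{equation}
Choose $s_0$ so that the last prefactor is at most $1/4$. The right-hand side is then at most $\frac12\|(1+\cL_0)v\|$. By the Neumann series, $1+\cL$ maps $\Dom\cL_0$ onto $L^2(\mu)$, so $\Dom\cL=\Dom\cL_0$. Moreover $\|\cL_0v\|\le\frac43\|\cL v\|+\frac13\|\nabla v\|$, and therefore
\begin{equation}
\|\nabla v\|_1\le C\big(\|\cL v\|+\|\nabla v\|\big).
\label{regularity}
\end{equation}

We turn to Lemma~\ref{lem:current}. The proof combines a localization formula of IMS type \cite{CFKS} with a perturbation argument in the manner of Cordes \cite{Cordes}. By taking real and imaginary parts, we may assume that $q$, $v$, $\xi$ and $X$ are real and obey the norm bounds in Eq.~\eqref{basic}.

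Let $U=\xi'$ be the Hessian of $v$, which is symmetric. The Jacobian of $X$ is
\begin{equation}
W=X'=MU+N,\qquad N_{xz}=\sum_y(\partial_zM_{xy})\xi_y .
\end{equation}
We have $\E|U|^2+\E|W|^2\le C$. The entry $N_{xz}$ vanishes for $|x-z|>\kappa$, and $|N_{xz}|\le C\sum_{y:|x-y|\le\kappa}|\xi_y|$.

For a slow multiplier $q$, the matrix $(qX)'-qW$ has entries $X_x\partial_zq_x$. Its mean squared norm is at most $C\alpha^2$, by Eq.~\eqref{slow}. For two real $\alpha$-slow multipliers $q^{(1)}$ and $q^{(2)}$, Eq.~\eqref{bochner} thus gives
\begin{equation}
\langle\nabla^*(q^{(1)}X),\nabla^*(q^{(2)}X)\rangle=\E\big[\tr(q^{(1)}Wq^{(2)}W)+q^{(1)}X\cdot H''q^{(2)}X\big]+O(\alpha).
\label{localized}
\end{equation}

\emph{First step: the Hessian is small where $q$ varies.} For an edge $e=\{y,z\}$, let $|x-e|$ be the distance from $x$ to its nearest end, and define
\begin{equation}
\gamma_x=\alpha^2+\sum_{e=\{y,z\}}(2\kappa)^{-|x-e|}(q_y-q_z)^2 .
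\end{equation}
At most $\kappa^{n+1}$ edges lie at distance $n$, so the weights sum to at most $2\kappa$. Hence $0<\gamma_x\le C$, and Eq.~\eqref{slow} gives
\begin{equation}
\|g\gamma_x\|+\|g\nabla\gamma_x\|\le C\alpha\|g\|_1 .
\label{gamma}
\end{equation}
In particular $\gamma$ is $\alpha$-slow. For $|x-y|\le\kappa$, we also have
\begin{equation}
\gamma_x\le(2\kappa)^\kappa\gamma_y,\qquad(q_x-q_y)^2\le C\gamma_y .
\label{ratio}
\end{equation}
By the first of these bounds, we can choose $s_0$, depending only on $\kappa$, so that both $B$ and $\tilde B=\gamma^{1/2}B\gamma^{-1/2}$ have operator norm at most $1/5$.

Apply Eq.~\eqref{localized} with $q^{(1)}=\gamma$ and $q^{(2)}=1$. The left-hand side is at most $C\sqrt\lambda$. The diagonal of $H''$ is bounded below, and its other entries are bounded and supported on edges, so $\E[\gamma X\cdot H''X]\ge-C\|\gamma X\|\|X\|\ge-C\alpha$. Therefore $\E\tr(\gamma W^2)\le C(\alpha+\sqrt\lambda)$. Now
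\begin{equation}
\tr(\gamma W^2)=\tr(\gamma MUMU)+\tr(\gamma NW)+\tr(MUN\gamma).
\end{equation}
Equation~\eqref{gamma} gives $\E|\gamma N|^2+\E|N\gamma|^2\le C\alpha^2$, so the last two terms have averages $O(\alpha)$. With $Z=\gamma^{1/2}U$, the symmetry of $U$ gives
\begin{equation}
\tr(\gamma MUMU)=\tr\big[(1+\tilde B)Z(1+B)Z^T\big]\ge\Big(1-\frac25-\frac1{25}\Big)|Z|^2\ge\frac12|Z|^2 .
\end{equation}
Thus $\E|Z|^2=\sum_y\E[\gamma_y|\nabla\xi_y|^2]\le C(\alpha+\sqrt\lambda)$. Since $([q,M]U)_{xz}=\sum_y(q_x-q_y)M_{xy}U_{yz}$, the second bound in Eq.~\eqref{ratio} yields
\begin{equation}
\E\big|[q,M]U\big|^2\le C(\alpha+\sqrt\lambda).
\label{hessian}
\end{equation}

\emph{Second step: the remaining term has a favorable sign.} Write Eq.~\eqref{localized} for the pairs $(q,q)$ and $(q^2,1)$, and subtract:
\begin{equation}
\|\nabla^*(qX)\|^2=\langle\nabla^*(q^2X),\nabla^*X\rangle+\frac12\E\tr\big([q,W]^2\big)
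+\frac12\sum_{x,y}J_{xy}\E\big[(q_x-q_y)^2X_xX_y\big]+O(\alpha).
\label{ims}
\end{equation}
The first term on the right is at most $C\sqrt\lambda$, and the third is at most $C\alpha^2$. In the second, we write
\begin{equation}
[q,W]=M\Omega+\Xi,\qquad\Omega=[q,U],\qquad\Xi=[q,M]U+[q,N].
\end{equation}
Equations~\eqref{hessian} and \eqref{slow} give $\E|\Xi|^2\le C(\alpha+\sqrt\lambda)$. The matrix $\Omega$ involves distant sites, on which $q$ can take very different values. However, it is antisymmetric, so $\tr\Omega^2=-|\Omega|^2$ and
\begin{equation}
\tr\big((M\Omega)^2\big)\le-\Big(1-\frac25-\frac1{25}\Big)|\Omega|^2\le-\frac12|\Omega|^2 .
\end{equation}
It follows that
\begin{equation}
\tr\big([q,W]^2\big)\le-\tfrac12|\Omega|^2+\tfrac{12}5|\Omega||\Xi|+|\Xi|^2\le4|\Xi|^2 .
\end{equation}
Inserting this into Eq.~\eqref{ims} proves Lemma~\ref{lem:current}.

\section{Restoration at arbitrary coupling}
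\label{app:all}

\emph{Local mobility.} Let $M$ itself satisfy the conditions in (B). We use analyticity in the contrast, as is done for composite media \cite{GP}. Set $M_s=1+s(M-1)$, and let $\mathcal U$ be the set of complex $s$ at distance less than $1/[2\kappa(\kappa+1)]$ from $[0,1]$. For $s\in\mathcal U$, the Hermitian parts of $M_s$ and $M_s^T$ are at least $1/(2\kappa)$. By the Lax--Milgram theorem, the operators
\begin{equation}
T_\lambda(s)=\lambda(\lambda+\nabla^*M_s\nabla)^{-1},\qquad
\tilde T_\lambda(s)=\lambda(\lambda+\nabla^*M_s^T\nabla)^{-1}
\end{equation}
exist, have norm at most $1$, and are holomorphic in $\mathcal U$ \cite{Kato}. For real $s$ they are adjoint to each other.

Take any sequence of systems with the same $\kappa$, any unit vectors $f_n,g_n$, and $\lambda_n\to0$. The holomorphic functions
\begin{equation}
s\mapsto\langle g_n,[T_{\lambda_n}(s)-\tilde T_{\lambda_n}(s)]f_n\rangle
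\end{equation}
are bounded by $2$ on $\mathcal U$. By Sec.~\ref{sec:main}, they tend to zero for $0\le s\le s_0/(\kappa+1)$. By Vitali's theorem they tend to zero on all of $\mathcal U$, and in particular at $s=1$. Hence $\|T_\lambda-T_\lambda^*\|\to0$ as $\lambda\to0$, uniformly at fixed $\kappa$.

\emph{Local friction.} Let $K^T$ satisfy the conditions in (B). Then $M$ has norm at most $\kappa$ and Hermitian part at least $\kappa^{-3}$. The matrix $1-\kappa^{-3}K^T$ has norm at most $(1-\kappa^{-4})^{1/2}$, so the series
\begin{equation}
M=\kappa^{-3}\sum_{j\ge0}(1-\kappa^{-3}K^T)^j
\end{equation}
converges uniformly in $\phi$ and in the system. For large $n$, its partial sum $M^{(n)}$ is a local mobility, with a constant that depends only on $\kappa$ and $n$. Its Hermitian part is at least $\kappa^{-3}/2$. Let $\cL^{(n)}$ and $T^{[n]}_\lambda$ be the associated operators. The resolvent identity reads
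\begin{equation}
\langle g,(T_\lambda-T^{[n]}_\lambda)f\rangle=\big\langle\sqrt\lambda\,\nabla(\lambda+\cL^*)^{-1}g,\;(M^{(n)}-M)\sqrt\lambda\,\nabla(\lambda+\cL^{(n)})^{-1}f\big\rangle .
\end{equation}
The two gradients have norms at most $C\|g\|$ and $C\|f\|$, with $C$ independent of $n$ and $\lambda$. Thus $T^{[n]}_\lambda\to T_\lambda$ in norm, uniformly in $\lambda$ and in the system. Letting first $\lambda\to0$ and then $n\to\infty$ gives the statement for $T_\lambda$.

\emph{From the resolvent to the evolution operator.} In both cases, the numerical range of $\cL$ lies in a sector $|\arg w|\le\vartheta_0<\pi/2$ that depends only on $\kappa$. Let $\Gamma$ be the positively oriented boundary of a sector of half-angle $\vartheta_1\in(\vartheta_0,\pi/2)$. On $\Gamma$ we have $\|(w-t\cL)^{-1}\|\le C/|w|$, and
\begin{equation}
P_t-(T_{n/t})^n=\frac1{2\pi i}\int_\Gamma\Big[e^{-w}-\Big(1+\frac wn\Big)^{-n}\Big](w-t\cL)^{-1}dw .
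\end{equation}
The bracket is bounded by $C\min(|w|,1/|w|)$ for all $n\ge1$, and tends to zero pointwise as $n\to\infty$. By dominated convergence, $\|P_t-(T_{n/t})^n\|\le c_n$, where $c_n$ depends only on $\kappa$ and $n$ and tends to zero. Since $T_{n/t}$ is a contraction,
\begin{equation}
\|P_t-P_t^*\|\le2c_n+n\,\|T_{n/t}-T_{n/t}^*\| .
\end{equation}
Letting $t\to\infty$ and then $n\to\infty$ shows that the left-hand side tends to zero uniformly at fixed $\kappa$. The theorem follows by defining $\delta_\kappa(t)$ as the supremum of the left-hand side of Eq.~\eqref{main} over all systems obeying (A) and (B) and over all times at least $t$.

\end{document}
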